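\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kk}{\Bbbk}
\newcommand{\al}{\alpha}
\newcommand{\te}{\theta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ff}{\mathbf f}
\newcommand{\fr}{{}'\mathbf f}
\newcommand{\fA}{{}_{\A}\mathbf f}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\ui}{{\underline i}}
\newcommand{\uj}{{\underline j}}
\newcommand{\uk}{{\underline k}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[A short proof of the categorification of superalgebras]
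{A short proof of the categorification of quantum Kac-Moody superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hill and Wang that spin quiver
Hecke algebras categorify half of the covering Kac-Moody algebra, and
hence half of the quantum Kac-Moody algebra and superalgebra. The only
result on these algebras that we quote is the basis theorem. An
observation on the permutations fixing a word gives both a monomial
basis of the Grothendieck group and the type $\mathtt M$ property, and
the categorical Serre relations follow from a rank count. No crystal
operators, cyclotomic quotients, Mackey filtrations or character
formulas are used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

To a symmetrizable generalized Cartan matrix, Khovanov and Lauda
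\cite{KL1,KL2} and Rouquier \cite{Ro} attached graded algebras whose
projective modules categorify Lusztig's algebra $\ff$. Kang, Kashiwara
and Tsuchioka \cite{KKT} extended the construction to matrices with odd
vertices. At such a vertex the nilHecke algebra is replaced by its spin,
or odd, version \cite{Wa,EKL}.

Hill and Wang \cite{HW} determined the Grothendieck group $K$ of graded
projective supermodules over these spin quiver Hecke algebras. They let
a parameter $\pi$ with $\pi^2=1$ act by the parity shift, and proved that
$K$ is the integral form $\fA^\pi$ of half of the covering Kac-Moody
algebra. This algebra becomes half of a quantum Kac-Moody algebra at
$\pi=1$, and half of a quantum Kac-Moody superalgebra at $\pi=-1$. They
deduced that all simple modules have type $\mathtt M$, as conjectured in
\cite{KKT}.

\subsection{What has to be proved?}

The theorem rests on three facts:
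\begin{enumerate}
\item[(i)] products of divided powers span $K$ over the integral ground
ring;
\item[(ii)] the quantum Serre relations hold in $K$;
\item[(iii)] the Serre relations generate the radical of Lusztig's form.
\end{enumerate}
In \cite{HW}, fact (i) is obtained for $\pi=1$ from the theory of
crystal operators on simple modules, as in \cite[Chapter~5]{Kl1} and
\cite[\S3.2]{KL1}. It is then carried over to $\pi=-1$ by the Weyl-Kac
formula for superalgebras \cite{Kac} and the deformation theorem of
\cite{BKM}. Fact (ii) is proved by constructing a complex and its
homotopies. Fact (iii) is derived from \cite{BKM} in the manner of
\cite[\S33.1]{Lu}. The coproduct is handled by a Mackey filtration.

Kang, Kashiwara and Oh \cite{KKO1,KKO2} gave a second proof, which needs
no parity condition on the symmetrizing integers. They first categorify
the integrable highest weight modules, using cyclotomic quotients and
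strong perfect bases, and then pass to a limit. More recently, Wu
\cite{Wu} extended the method of \cite{HW} to Borcherds data, obtaining
the type $\mathtt M$ property from crystal operators. The twistor of
\cite{CFLW} provides a way to reduce (iii) to the even case, where one
appeals to the Gabber-Kac theorem.

\subsection{The main results}

We prove (i)--(iii) directly and deduce the full theorem
(Theorem~\ref{T:main}): there is an isomorphism
\[
\gamma^\pi:\fA^\pi\longrightarrow K
\]
compatible with products, coproducts, bilinear forms, bar involutions and
both specializations of $\pi$. We also obtain the type $\mathtt M$
property (Proposition~\ref{P:typeM}). Apart from textbook algebra, the
one result used without proof is the basis theorem of \cite{KKT}, on
which the earlier proofs also depend.

For (i), order words lexicographically by their runs of equal letters.
A nontrivial permutation that fixes a word has a reduced expression which
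either starts with a crossing inside a run or passes through a larger
word. The first kind of expression kills the divided power idempotent of
the word. So, modulo larger words, the endomorphism algebra of the
divided power module is spanned by the identity and elements of positive
degree. Each word therefore contributes at most one new indecomposable
projective module, with multiplicity one. This argument does not
distinguish between $\pi=1$ and $\pi=-1$.

For (ii), let $N=1-a_{ij}$. The word $ji^N$ contributes nothing, so the
$N+1$ words of that weight are linearly dependent in $K$. The only
dependence allowed by the bilinear form is the Serre relation.

For (iii), a further relation of least height would be a primitive
element, of weight $\beta$ say. The square of the antipode forces
$(\beta,\beta)>0$, while the Serre relations force $(\al_i,\beta)\le0$
for all $i$. These two conditions contradict each other.

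\subsection{Sources of the ideas}

The triangularity in (i) is a form of the argument of
\cite[Proposition~3.20]{KL1} and of the theory of extremal words in
\cite{Kl2}. In those papers it is deduced from properties of crystal
operators. Our contribution is to read it off from the basis theorem in
one step (Proposition~\ref{P:key}), and to use it for (ii), for the
coproduct and for type $\mathtt M$ as well. Passing from such a statement
to the Grothendieck group is the usual argument with a chain of
idempotent ideals. The idea of detecting Serre relations on modules in
rank two is also older; see \cite[Chapter~6]{Kl1} and \cite{LV}.

The rank one Lemma~\ref{L:rank1} is known \cite{La,KL1,EKL}, and we
include a proof for completeness. For (iii), the plan of opposing a
Casimir equation to a dominance inequality is that of Gabber and Kac
\cite{GK}. The square of the antipode is the full twist, which Fang
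\cite{Fa} used to constrain the relations of Nichols algebras. The
computations with the adjoint action are standard; see
\cite[Proposition~4.3.12]{HS} and \cite[Chapter~38]{Lu}. We claim no
novelty for these ingredients of Section~\ref{S:cover}.

\subsection{Organization}

Section~\ref{S:root} fixes the root data. Section~\ref{S:cover} defines
the covering algebra and proves (iii). Section~\ref{S:hecke} recalls the
spin quiver Hecke algebras and treats rank one. Section~\ref{S:proj}
contains the proof of (i) and the count needed for (ii). The theorem is
assembled in Section~\ref{S:cat}.

\medskip
{\bf Conventions.} Algebras over the ground field $\kk$ and their left
modules are $(\Z\times\Z_2)$-graded, and morphisms preserve both
gradings. \emph{Degree} refers to the $\Z$-grading. Tensor products over
$\kk$ obey the Koszul sign rule. References to \cite{HW} use the
numbering of the arXiv version.

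\section{Root data}\label{S:root}

\subsection{Generalized Cartan matrices}

Fix a finite set $I=I_{\bar0}\sqcup I_{\bar1}$, and write
$p(i)\in\{0,1\}$ for the parity of $i$. Let $(a_{ij})_{i,j\in I}$ be a
generalized Cartan matrix, and let $d_i$ be positive integers with
$d_ia_{ij}=d_ja_{ji}$. We assume that
\begin{equation}\label{E:even}
a_{ij}\in2\Z\qquad(i\in I_{\bar1},\ j\in I).
\end{equation}
These are conditions (C1)--(C5) of \cite{HW}. Their condition (C6)
includes
\begin{equation}\label{E:C6}
d_i\equiv p(i)\pmod 2\qquad(i\in I),
\end{equation}
which we need only for the bar involution.

Put $Q^+=\bigoplus_i\Z_{\ge0}\al_i$ and $(\al_i,\al_j)=d_ia_{ij}$, and
extend $p$ additively to $Q^+$. For $\nu\in Q^+$ of height $n$, let
$I^\nu$ be the set of words $\ui=i_1\cdots i_n$ with
$\al_{i_1}+\dots+\al_{i_n}=\nu$.

\subsection{Coefficients and permutations}

Let $\A=\Z[q,q^{-1}]$. For a commutative ring $R$ write
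$R^\pi=R[\pi]/(\pi^2-1)$. Evaluation at $\pi=\pm1$ identifies
$\Q(q)^\pi$ with $\Q(q)\times\Q(q)$. Set
\[
\chi(\mu,\nu)=\pi^{p(\mu)p(\nu)}q^{-(\mu,\nu)},\quad
q_i=q^{d_i},\quad \pi_i=\pi^{p(i)},\quad
t_i=\chi(\al_i,\al_i)=\pi_iq_i^{-2}.
\]
The function $\chi$ is symmetric and bimultiplicative. Write
$(m)_t=1+t+\dots+t^{m-1}$, with the corresponding factorials $(m)_t!$ and
binomial coefficients $\binom mk_t$. The quantum integers of \cite{HW}
satisfy
\begin{equation}\label{E:qint}
[m]_i=\frac{(\pi_iq_i)^m-q_i^{-m}}{\pi_iq_i-q_i^{-1}}
=(\pi_iq_i)^{m-1}(m)_{t_i},\qquad
[m]_i!=(\pi_iq_i)^{\binom m2}(m)_{t_i}!.
\end{equation}

Let $s_1,\dots,s_{n-1}$ be the simple transpositions of $S_n$. For
$w\in S_n$, the word $w\ui$ has the letter $i_a$ in position $w(a)$. Put
\[
\chi_w(\ui)=\prod_{a<b,\ w(a)>w(b)}\chi(\al_{i_a},\al_{i_b}).
\]
Let $D_m\subset S_n$ be the set of shortest representatives of the cosets
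$(S_m\times S_{n-m})w$. For a word $\uk$ of length $n$ and $w\in D_m$, we
write $w\uk=\uk'_w\uk''_w$, where $\uk'_w$ has length $m$.

\section{Covering algebras and the bilinear form}\label{S:cover}

\subsection{The bilinear form}

Let $\fr$ be the free $\Q(q)^\pi$-algebra on generators $\te_i$ of weight
$\al_i$, for $i\in I$. Write $|x|$ for the weight of $x$, and put
$\te_\ui=\te_{i_1}\cdots\te_{i_n}$ and $\te_i^{(m)}=\te_i^m/[m]_i!$. Give
$\fr\otimes\fr$ the product
\[
(x\otimes y)(x'\otimes y')=\chi(|y|,|x'|)\,xx'\otimes yy'.
\]
Let $r:\fr\to\fr\otimes\fr$ be the algebra homomorphism with
$r(\te_i)=\te_i\otimes1+1\otimes\te_i$. Expanding the product gives
\begin{equation}\label{E:r}
r(\te_\uk)=\sum_{m=0}^n\ \sum_{w\in D_m}\chi_w(\uk)\,
\te_{\uk'_w}\otimes\te_{\uk''_w}.
\end{equation}
Define a bilinear form on $\fr$, with distinct weights orthogonal, by
\begin{equation}\label{E:form}
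(\te_\ui,\te_\uj)=\prod_{a=1}^n(1-\pi_{i_a}q_{i_a}^2)^{-1}
\sum_{w\ui=\uj}\chi_w(\ui).
\end{equation}
Replacing $w$ by $w^{-1}$ shows that the form is symmetric. Each
permutation factors uniquely as an element of $S_m\times S_{n-m}$ times
an element of $D_m$, and the lengths add. Hence
\begin{equation}\label{E:adj}
(x,yz)=(r(x),y\otimes z),
\end{equation}
where $(x\otimes x',y\otimes y')=(x,y)(x',y')$. Together with the values
on $1$ and the $\te_i$, this property determines the form, so it is the
form of \cite{HW}. By \eqref{E:adj} and symmetry, its radical $\Rad$ is
an ideal.

\begin{dfn}
The (half) \emph{covering Kac-Moody algebra} is $\ff^\pi=\fr/\Rad$. Its
integral form $\fA^\pi$ is the $\A^\pi$-subalgebra generated by the
$\te_i^{(m)}$.
\end{dfn}

\subsection{Quantum Serre relations}

For $i\ne j$ and $N=1-a_{ij}$, set
\[
F_{ij}=\sum_{k=0}^N(-1)^k\pi^{p(k;i,j)}\,
\te_i^{(N-k)}\te_j\te_i^{(k)},\qquad
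p(k;i,j)=kp(i)p(j)+\tbinom k2p(i).
\]
Let $\cI\subset\fr$ be the ideal generated by all the $F_{ij}$. The
specializations of $\fr/\cI$ at $\pi=1$ and $\pi=-1$ are the halves
$\ff^+$ and $\ff^-$ of the quantum Kac-Moody algebra and superalgebra.
Let $\fA^\pm\subset\ff^\pm$ be the $\A$-subalgebras generated by the
divided powers.

An element $x$ is \emph{primitive} if $r(x)=x\otimes1+1\otimes x$. Put
$\ad_ix=\te_ix-\chi(\al_i,|x|)\,x\te_i$.

\begin{lem}\label{L:ad}
Let $x$ be a primitive element of weight $\beta$, in $\fr$ or in a
weight-graded quotient to which $r$ descends. With $t=t_i$ and
$\lambda=q^{-2(\al_i,\beta)}$, we have
\begin{equation}\label{E:ad}
r(\ad_i^kx)=\ad_i^kx\otimes1+\sum_{l=0}^k\binom kl_t\,
\prod_{m=l}^{k-1}(1-t^m\lambda)\;\te_i^{k-l}\otimes\ad_i^lx .
\end{equation}
\end{lem}

\begin{proof}
The element $r(\ad_iy)$ is obtained from $r(y)$ by replacing each term
$a\otimes b$ with
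\[
\bigl(\te_ia-\chi(\al_i,|a|)\chi(\al_i,|b|)^2a\te_i\bigr)\otimes b
+\chi(\al_i,|a|)\,a\otimes\ad_ib.
\]
So the coefficients $c_{k,l}$ of the terms $\te_i^{k-l}\otimes\ad_i^lx$
may be computed from $c_{0,0}=1$ and
$c_{k+1,l}=(1-t^{k+l}\lambda)c_{k,l}+t^{k+1-l}c_{k,l-1}$. The stated
values satisfy this recursion, by the two Pascal rules
$\binom{k+1}l_t=\binom kl_t+t^{k+1-l}\binom k{l-1}_t
=t^l\binom kl_t+\binom k{l-1}_t$.
\end{proof}

\begin{lem}\label{L:serre}
We have $\ad_i^N\te_j=[N]_i!\,F_{ij}$, and this element is primitive.
Consequently $r$ descends to $\fr/\cI$, and $\cI\subset\Rad$.
\end{lem}

\begin{proof}
Left and right multiplication by $\te_i$ commute, so Gauss's binomial
formula gives
\[
\ad_i^N\te_j=\sum_{k=0}^N(-1)^k\,t_i^{\binom k2}\chi(\al_i,\al_j)^k
\binom Nk_{t_i}\te_i^{N-k}\te_j\te_i^k.
\]
Substitute $\chi(\al_i,\al_j)=\pi^{p(i)p(j)}q_i^{N-1}$ and
\eqref{E:qint}. The exponent of $q_i$ becomes
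$-k(k-1)+k(N-1)-k(N-k)=0$, and $\pi_i^{k(N-k)}=1$ by \eqref{E:even}. This
proves the identity.

For $x=\te_j$ we have $t_i^{N-1}\lambda=\pi_i^{N-1}=1$. Thus the terms
with $l<N$ vanish in \eqref{E:ad} for $k=N$, and $F_{ij}$ is primitive.
By \eqref{E:adj}, a primitive element of height at least $2$ lies in
$\Rad$.
\end{proof}

\subsection{The radical}

In the next two lemmas $\pi$ is $1$ or $-1$, and $B$ is the corresponding
$\Q(q)$-algebra $\ff^\pm$.

\begin{lem}\label{L:casimir}
If $x\in B$ is a nonzero primitive element of weight $\beta\neq0$, then
$(\beta,\beta)>0$.
\end{lem}

\begin{proof}
Define a linear map $S$ on the free algebra by
\[
S(\te_{i_1}\cdots\te_{i_n})=(-1)^n\prod_{a<b}\chi(\al_{i_a},\al_{i_b})\;
\te_{i_n}\cdots\te_{i_1}.
\]
Then $S(yz)=\chi(|y|,|z|)S(z)S(y)$. If $r(y)=\sum y'\otimes y''$, then
applying $S\otimes1$ to $r(\te_iy)$ and multiplying the two factors gives
\[
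\sum\bigl(S(\te_iy')\,y''+\chi(\al_i,|y'|)\,S(y')\,\te_iy''\bigr)=0.
\]
So $\sum S(z')z''=0$ for every $z$ of nonzero weight. In particular
$S(F_{ij})=-F_{ij}$, and $S$ descends to $B$. The same identity in $B$
gives $S(x)=-x$, and so $S^2(x)=x$.

Write $\beta=\al_{i_1}+\dots+\al_{i_n}$ and
$c=\sum_{a<b}(\al_{i_a},\al_{i_b})$. By its definition, $S^2$ acts on
$B_\beta$ as $q^{-2c}$. Hence $c=0$, and
$(\beta,\beta)=\sum_a(\al_{i_a},\al_{i_a})>0$.
\end{proof}

\begin{lem}\label{L:dominant}
If $x\in B$ is a nonzero primitive element whose weight $\beta$ has
height at least $2$, then $(\al_i,\beta)\le0$ for all $i$.
\end{lem}

\begin{proof}
Fix $i$. Let $C\subset B$ be the subalgebra generated by the
$\ad_i^k\te_j$ for $j\ne i$ and $k\ge0$. We have
\[
\ad_i(yz)=\ad_i(y)\,z+\chi(\al_i,|y|)\,y\ad_i(z).
\]
So $\ad_i$ preserves $C$, and it is locally nilpotent on $C$ by
Lemma~\ref{L:serre}. The subspace $\sum_mC\te_i^m$ contains $1$ and is
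stable under left multiplication by every generator. Hence it is all of
$B$.

We show that $x\in C$. The powers of $\te_i$ are nonzero in $B$, since
each Serre relation involves two letters. Let $r_i(y)\otimes\te_i$ be the
component of $r(y)$ in $B\otimes B_{\al_i}$. Then
\[
r_i(yz)=y\,r_i(z)+\chi(\al_i,|z|)\,r_i(y)\,z.
\]
By \eqref{E:ad}, $r_i$ kills the generators of $C$, and hence all of $C$.
So $r_i(c\te_i^m)=(m)_{t_i}c\,\te_i^{m-1}$ for $c\in C$. Write
$x=\sum_{m=0}^Mc_m\te_i^m$ with $c_m\in C$ and $c_M\ne0$. Then
$r_i^M(x)=(M)_{t_i}!\,c_M\ne0$. But $r_i(x)=0$, so $M=0$ and $x\in C$.

Thus $\ad_i^kx=0$ for some $k\ge1$. The component of \eqref{E:ad} in
$B_{k\al_i}\otimes B_\beta$ is now
\[
0=\prod_{m=0}^{k-1}(1-t_i^m\lambda)\;\te_i^k\otimes x.
\]
So $t_i^m\lambda=1$ for some $m\ge0$. Comparing powers of $q$ gives
$(\al_i,\beta)=-md_i\le0$.
\end{proof}

\begin{thm}\label{T:GK}
We have $\Rad=\cI$. In particular $\ff^\pi=\ff^+\times\ff^-$, and the
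component of $\Rad$ of weight $(1-a_{ij})\al_i+\al_j$ is spanned by
$F_{ij}$.
\end{thm}

\begin{proof}
By Lemma~\ref{L:serre} the form descends to $B=\ff^\pm$, and we must show
that it is non-degenerate there. If it is not, choose a nonzero
$x\in B_\beta$ in its radical, with $\beta$ of least height. This height
is at least $2$. For $\beta=\mu+\nu$ with $\mu,\nu\ne0$, the form on
$B_\mu\otimes B_\nu$ is non-degenerate. By \eqref{E:adj}, $r(x)$ has no
component in that space. So $x$ is primitive. Lemma~\ref{L:dominant}
gives $(\beta,\beta)\le0$, contradicting Lemma~\ref{L:casimir}.

The only generator of $\cI$ other than $F_{ij}$ that can contribute to
the stated weight is $F_{ji}$. This happens only if $a_{ij}=0$, and then
$F_{ji}=-\pi^{p(i)p(j)}F_{ij}$.
\end{proof}

\section{Spin quiver Hecke algebras}\label{S:hecke}

\subsection{Generators and relations}

Let $\kk$ be a field of characteristic different from $2$. Put
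$\sQ_{ii}=0$. For $i\neq j$, choose
\[
\sQ_{ij}(u,v)=\sum c_{ij}^{ab}\,u^av^b,\qquad
c_{ij}^{ab}=c_{ji}^{ba}\in\kk,\qquad c_{ij}^{-a_{ij},0}\ne0.
\]
The sum is over $a,b\ge0$ with $d_ia+d_jb=-(\al_i,\al_j)$, where $a$ is
even if $i$ is odd, and $b$ is even if $j$ is odd. The polynomials that
\cite[\S2.3]{HW} attaches to a quiver with automorphism are of this form.

For $\nu$ of height $n$, the \emph{spin quiver Hecke algebra} $H(\nu)$ of
\cite{KKT} is generated by orthogonal idempotents $e(\ui)$,
$\ui\in I^\nu$, with sum $1$, and by elements
$y_1,\dots,y_n,\tau_1,\dots,\tau_{n-1}$. Abbreviate $e=e(\ui)$ and
$p_r=p(i_r)$. The relations are
\begin{gather*}
y_re=ey_r,\qquad \tau_re=e(s_r\ui)\tau_r,\qquad
\tau_r^2e=\sQ_{i_ri_{r+1}}(y_r,y_{r+1})e,\\
y_ry_se=(-1)^{p_rp_s}y_sy_re\qquad(s\ne r),\\
\tau_ry_se=(-1)^{p_rp_{r+1}p_s}y_s\tau_re\qquad(s\ne r,r+1),\\
\tau_r\tau_se=(-1)^{p_rp_{r+1}p_sp_{s+1}}\tau_s\tau_re\qquad(|r-s|>1),\\
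(\tau_ry_{r+1}-(-1)^{p_rp_{r+1}}y_r\tau_r)e
=(y_{r+1}\tau_r-(-1)^{p_rp_{r+1}}\tau_ry_r)e=\delta_{i_r,i_{r+1}}e,
\end{gather*}
and, with
$G=\sQ_{i_ri_{r+1}}(y_{r+2},y_{r+1})-\sQ_{i_ri_{r+1}}(y_r,y_{r+1})$,
\[
(\tau_{r+1}\tau_r\tau_{r+1}-\tau_r\tau_{r+1}\tau_r)e=
\begin{cases}
\dfrac{G}{y_{r+2}-y_r}\,e&i_r=i_{r+2}\in I_{\bar0},\\[2ex]
(-1)^{p_{r+1}}(y_{r+2}-y_r)\dfrac{G}{y_{r+2}^2-y_r^2}\,e
&i_r=i_{r+2}\in I_{\bar1},\\[1ex]
0&\text{otherwise.}
\end{cases}
\]
(The left side of the last relation is printed with the opposite sign in
the arXiv version of \cite{HW}. The sign given here is the one required
for the basis theorem.)

Record a bidegree $(d,\delta)$ as the monomial $q^d\pi^\delta$. Then $e$,
$y_re$ and $\tau_re$ have bidegrees $1$, $\pi_{i_r}q_{i_r}^2$ and
$\chi(\al_{i_r},\al_{i_{r+1}})$. The relations are invariant under
reversal of products, so there is an anti-automorphism $\psi$ fixing the
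generators.

\begin{thm}[{\cite[Corollary~3.15]{KKT}}]\label{T:basis}
Choose any reduced expression $w=s_{r_1}\cdots s_{r_l}$ for each
$w\in S_n$, and put $\tau_w=\tau_{r_1}\cdots\tau_{r_l}$. The elements
$y^c\tau_we(\ui)=y_1^{c_1}\cdots y_n^{c_n}\tau_we(\ui)$, for
$c\in\Z_{\ge0}^n$, $w\in S_n$ and $\ui\in I^\nu$, form a basis of
$H(\nu)$.
\end{thm}

\subsection{Projective modules}

Call an algebra $R$ \emph{Laurentian} if its components of each degree
are finite-dimensional and vanish in sufficiently negative degrees. By
Theorem~\ref{T:basis}, $H(\nu)$ is Laurentian. Morphism spaces between
finitely generated modules over such an algebra are finite-dimensional,
so the Krull-Schmidt theorem holds.

Write $qM$ and $\pi M$ for the degree shift and the parity shift of a
module $M$. A \emph{shift} of $M$ is a module $q^d\pi^\delta M$. For
$f\in\A^\pi$ with nonnegative coefficients, $fM$ is the corresponding
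direct sum of shifts. The bigraded dimension of a finitely generated
module is denoted $\dim_q^\pi M\in\Z((q))^\pi$. The Grothendieck group
$K(R)$ of finitely generated projective modules is an $\A^\pi$-module.
The isomorphism classes of indecomposable projectives form a $\Z$-basis
of it.

Put $K=\bigoplus_\nu K(H(\nu))$ and $P_\ui=H(\nu)e(\ui)$. Concatenation
embeds $H(\mu)\otimes H(\nu)$ in $H(\mu+\nu)$; let $1_{\mu,\nu}$ be the
image of the identity. Inducing outer tensor products $P\boxtimes P'$
makes $K$ an associative $\A^\pi$-algebra, in which
$[P_\ui][P_\uj]=[P_{\ui\uj}]$. Restriction is the functor
$\Res_{\mu,\nu}M=1_{\mu,\nu}M$. There is also an $\A^\pi$-bilinear form
\[
([P],[P'])=\dim_q^\pi\bigl(P^\psi\otimes_{H(\nu)}P'\bigr),
\]
where $P^\psi$ is $P$ regarded as a right module through $\psi$. Distinct
weights are declared orthogonal.

The element $\tau_we(\ui)$ has bidegree $\chi_w(\ui)$. So
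Theorem~\ref{T:basis} and \eqref{E:form} give
\begin{equation}\label{E:isom}
([P_\uj],[P_\ui])=\dim_q^\pi e(\uj)H(\nu)e(\ui)=(\te_\uj,\te_\ui).
\end{equation}
Let $\mu$ have height $m$. In Theorem~\ref{T:basis}, choose reduced
expressions adapted to the factorization $(S_m\times S_{n-m})D_m$ of
$S_n$. The elements $\tau_we(\uk)$ with $w\in D_m$ then give
\begin{equation}\label{E:res}
\Res_{\mu,\nu}P_\uk\cong\bigoplus_{w\in D_m,\ \uk'_w\in I^\mu}
\chi_w(\uk)\,P_{\uk'_w}\boxtimes P_{\uk''_w}.
\end{equation}
In particular, restriction preserves finitely generated projectives.

\subsection{The rank 1 case}

\begin{lem}\label{L:rank1}
For $m\ge1$, the algebra $R=H(m\al_i)$ has an even idempotent
$\ep=\ep_{i,m}$ of degree zero with the following properties.
\begin{enumerate}
\item[(a)] $\tau_r\ep=0$ for all $r$.
\item[(b)] If $M\ne0$ is an $R$-module whose degrees are bounded below,
then $\ep M\ne0$ and $y_1^{m-1}M\ne0$.
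\item[(c)] $R\ep R=R$, and $R\cong(m)_{t_i}!\,R\ep$ as a left module.
\end{enumerate}
\end{lem}

\begin{proof}
In $R$ the $\tau_r$ satisfy the nil-Coxeter relations up to sign. By
Theorem~\ref{T:basis}, the module $V=R/\sum_rR\tau_r$ has a basis
consisting of the $y^cv_0$, where $v_0$ is the image of $1$. Thus $V$ has
no negative degrees, and it is generated by its degree zero part
$\kk v_0$. In particular it is indecomposable.

Put $u_r=\tau_{m-1}\cdots\tau_{r+1}\tau_r\,y_r^{m-r}$ for $r<m$, and
$u_m=1$. The relation $\tau_ry_r=\pm(y_{r+1}\tau_r-1)$ gives, by
induction on $a$,
\[
\tau_ry_r^av_0=\sum_{b+c=a-1}\pm\,y_r^by_{r+1}^cv_0.
\]
Hence
\[
u_rv_0=\sum_{b+c=m-r-1}\pm\,y_r^b\;
\tau_{m-1}\cdots\tau_{r+1}y_{r+1}^cv_0=\pm u_{r+1}v_0,
\]
because $\tau_{m-1}\cdots\tau_{r+1}y_{r+1}^cv_0$ has negative degree for
$c<m-r-1$. So $u_rv_0=\pm v_0$ for every $r$.

Let $\ep=\pm u_1\cdots u_{m-1}$, with the sign chosen so that
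$\ep v_0=v_0$. This element is even of degree zero. Moving the $y_r$ to
the right gives $\ep=\pm\tau_{w_0}y_1^{m-1}y_2^{m-2}\cdots y_{m-1}$,
where $w_0$ is the longest element of $S_m$. This proves (a).

Any vector $v$ that is killed by all the $\tau_r$ is the image of $v_0$
under an $R$-linear map. Such a vector therefore satisfies $\ep v=v$ and
$u_1v=\pm v$. Taking $v=\ep$ shows that $\ep^2=\ep$. Moreover, the map
$V\to R\ep$ sending $v_0$ to $\ep$ is inverse to the projection
$R\ep\to V$. The $\tau_r$ have negative degree, so we may also take for
$v$ a vector of lowest degree in $M$. This proves (b).

Applying (b) to $R/R\ep R$ gives $R\ep R=R$. Thus $R$ is a quotient, and
hence a summand, of a finite sum of shifts of $R\ep\cong V$. By
Krull-Schmidt, $R\cong fR\ep$ for some $f$. Comparing dimensions gives
$f=\sum_{w\in S_m}t_i^{\ell(w)}=(m)_{t_i}!$.
\end{proof}

Define $P_{i^{(m)}}=(\pi_iq_i)^{-\binom m2}H(m\al_i)\ep_{i,m}$. By
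\eqref{E:qint} we have
\begin{equation}\label{E:div}
P_{i^m}\cong[m]_i!\,P_{i^{(m)}}.
\end{equation}
So $P_{i^{(m)}}$ is the divided power module of \cite{HW}.

Write a word $\ui\in I^\nu$ in terms of its \emph{runs}, as
$\ui=j_1^{m_1}\cdots j_k^{m_k}$ with all $m_a\ge1$ and $j_a\ne j_{a+1}$.
Put
\[
\ep(\ui)=\ep_{j_1,m_1}\otimes\dots\otimes\ep_{j_k,m_k}
\in e(\ui)H(\nu)e(\ui).
\]
By Lemma~\ref{L:rank1}, the idempotents $\ep(\ui)$ and $e(\ui)$ generate
the same two-sided ideal, and
\begin{equation}\label{E:kill}
\tau_r\,\ep(\ui)=0\qquad\text{whenever } i_r=i_{r+1}.
\end{equation}
Up to a shift, the class of $H(\nu)\ep(\ui)$ is
$[P_{j_1^{(m_1)}}]\cdots[P_{j_k^{(m_k)}}]$.

\section{A basis of the Grothendieck group}\label{S:proj}

\subsection{Triangular families}

Let $R$ be a Laurentian algebra. Let $(\ep_a)$ be a family of even
idempotents of degree zero, indexed by a finite totally ordered set. Put
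\[
J_a=\sum_{b>a}R\ep_bR,\qquad E_a=\ep_a(R/J_a)\ep_a.
\]

\begin{dfn}
The family is \emph{triangular} if $\sum_aR\ep_aR=R$ and each $E_a$ is
spanned by the image of $\ep_a$ together with elements of positive
degree. An index $a$ is \emph{essential} if $E_a\ne0$, that is, if
$\ep_a\notin J_a$.
\end{dfn}

\begin{lem}\label{L:tri}
Let $(\ep_a)$ be a triangular family in $R$.
\begin{enumerate}
\item[(a)] The classes $[R\ep_a]$, for $a$ essential, form an
$\A^\pi$-basis of $K(R)$.
\item[(b)] Every simple $R$-module remains simple when its gradings are
forgotten.
\item[(c)] If $R'$ also has a triangular family, then $\boxtimes$ induces
an isomorphism $K(R)\otimes_{\A^\pi}K(R')\to K(R\otimes R')$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $P$ be an indecomposable finitely generated projective module.
Since $P=\sum_aR\ep_aP$, it is a quotient of a finite sum of shifts of
the $R\ep_a$. By Krull-Schmidt it is a summand of a shift of some
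$R\ep_a$. Call the largest such $a$ the \emph{level} of $P$. The same
argument shows that $P=J_aP$ implies that the level exceeds $a$. The
converse holds because $J_aR\ep_b=R\ep_b$ for $b>a$.

Decompose $R\ep_a$ into indecomposables $P_s$, which all have level at
least $a$. Then
\[
\Delta_a:=R\ep_a/J_a\ep_a=\bigoplus_sP_s/J_aP_s,
\]
and the nonzero terms come exactly from the $P_s$ of level $a$. If $a$ is
not essential, then $\Delta_a=0$, and no module has level $a$. Suppose
that $a$ is essential. The component of lowest degree in
$\ep_a\Delta_a=E_a$ is an even line, and this line generates $\Delta_a$.
Hence $\Delta_a$ is indecomposable and is not isomorphic to a nontrivial
shift of itself. So exactly one of the $P_s$ has level $a$. Call it
$P(a)$. It is not isomorphic to a nontrivial shift of itself, and every
indecomposable projective of level $a$ is one of its shifts.

It follows that the $[P(a)]$ form an $\A^\pi$-basis of $K(R)$. Since
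\[
[R\ep_a]\in[P(a)]+\sum_{b>a}\A^\pi[P(b)]
\]
for essential $a$, the classes in (a) also form a basis.

(b) Let $L$ be simple, and let $a$ be the largest index with
$\ep_aL\ne0$. Then $J_aL=0$. For every nonzero homogeneous $v\in\ep_aL$,
the space $\ep_aL=\ep_aRv=E_av$ is spanned by $v$ and vectors of higher
degree. So $\ep_aL$ is one-dimensional. The set
$\{u\in L\mid\ep_aRu=0\}$ is a proper graded submodule, and hence is
zero. Thus any nonzero submodule $U$, graded or not, has $\ep_aU\ne0$. It
therefore contains $\ep_aL$, and equals $L$.

(c) Order the idempotents $\ep_a\otimes\ep'_b$ lexicographically. Then
$J_{(a,b)}=J_a\otimes R'+R\ep_aR\otimes J'_b$, so that
$E_{(a,b)}=E_a\otimes E'_b$. This family is therefore triangular, and its
essential indices are the pairs of essential indices. Now apply (a).
\end{proof}

\subsection{Ordering the words}

Choose a total order on $I$. Attach to a word with runs
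$j_1^{m_1}\cdots j_k^{m_k}$ the sequence $(j_1,m_1,\dots,j_k,m_k)$, and
order $I^\nu$ by comparing these sequences lexicographically. In
particular, a word becomes larger if one of its runs is lengthened while
the runs before it are left unchanged.

\begin{prop}\label{P:key}
The idempotents $\ep(\ui)$, $\ui\in I^\nu$, form a triangular family in
$H(\nu)$.
\end{prop}

\begin{proof}
They generate the unit ideal because the $e(\ui)$ do. Likewise, $J_\ui$
is generated by the $e(\uj)$ with $\uj>\ui$.

We first choose reduced expressions. For $w\ne1$, let $a$ be the first
position moved by $w$, and put $b=w^{-1}(a)$, so that $b>a$. The cycle
$z=s_as_{a+1}\cdots s_{b-1}$ sends $b$ to $a$. Its inversions are the
pairs $(c,b)$ with $a\le c<b$. These are also inversions of $w$, since
$w(c)>a=w(b)$. So we may choose for $w$ a reduced expression ending in
$s_as_{a+1}\cdots s_{b-1}$.

By Theorem~\ref{T:basis}, the algebra $E_\ui$ is spanned by the images of
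the elements
\[
\ep(\ui)\,y^c\tau_w\,\ep(\ui)\qquad\text{with } w\ui=\ui.
\]
For $w=1$, such an element is $\ep(\ui)$ or has positive degree. Suppose
that $w\ne1$, and take $a$, $b$ and $z$ as above. Since $w\ui=\ui$, we
have $i_a=i_b$.

If $i_{b-1}=i_b$, then $\tau_w\ep(\ui)=0$ by \eqref{E:kill}. Otherwise
position $b$ lies in a later run than position $a$. The word $z\ui$ is
obtained by moving the letter in position $b$ to position $a$. This
lengthens the run through $a$ and leaves the earlier runs unchanged. So
$z\ui>\ui$, and
\[
\tau_we(\ui)\in H(\nu)\,e(z\ui)\,\tau_a\cdots\tau_{b-1}\subset J_\ui.
\]
In both cases the image in $E_\ui$ is zero.
\end{proof}

Lemma~\ref{L:tri}(a) now gives the following.

\begin{cor}\label{C:basis}
The $\A^\pi$-module $K$ is free. A basis is formed by the products
$[P_{j_1^{(m_1)}}]\cdots[P_{j_k^{(m_k)}}]$, where
$j_1^{m_1}\cdots j_k^{m_k}$ runs over the essential words.
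\end{cor}

\subsection{A rank 2 count}

\begin{lem}\label{L:count}
Let $i\ne j$, $N=1-a_{ij}$ and $\nu=N\al_i+\al_j$. Then $K(H(\nu))$ has
rank at most $N$.
\end{lem}

\begin{proof}
Order $I$ so that $j<i$. Then $\uk=ji^N$ is the least of the $N+1$ words
in $I^\nu$. It suffices to show that $\uk$ is not essential, that is,
that $M=H(\nu)/J_\uk$ is zero.

Every idempotent $e(\uj)$ with $\uj\ne\uk$ kills $M$. Hence $\tau_1M=0$,
and so $\sQ_{ji}(y_1,y_2)M=0$. Let $H(N\al_i)$ act on $M$ in the last $N$
positions, so that its first variable is $y_2$. Its generators commute
with $y_1$ up to sign, so it acts on $\overline M=M/y_1M$. Now
$\sQ_{ji}(0,y_2)$ is a nonzero multiple of $y_2^{N-1}$. Therefore
$y_2^{N-1}\overline M=0$, and Lemma~\ref{L:rank1}(b) gives
$\overline M=0$. Since $y_1$ has positive degree on $M$, and the degrees
of $M$ are bounded below, we conclude that $M=0$.
\end{proof}

\section{The categorification theorem}\label{S:cat}

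\subsection{Restriction and duality}

By Proposition~\ref{P:key} and Lemma~\ref{L:tri}(c), we may identify
$K(H(\mu)\otimes H(\nu))$ with $K(H(\mu))\otimes K(H(\nu))$. The functors
$\Res_{\mu,\nu}$ then define a map
\[
[\Res]:K\longrightarrow K\otimes_{\A^\pi}K.
\]

Suppose that \eqref{E:C6} holds. Then every $(\al_i,\al_j)$ is even, so
$H(\nu)$ lies in even degrees. For a finitely generated projective module
$P$, take the right module spanned by the homogeneous $H(\nu)$-linear
maps $P\to H(\nu)$ of all bidegrees. Make it a left module through
$\psi$, and reverse the parity in odd degrees. The result is the dual
$P^\#$ of \cite[\S5.1]{HW}. Directly from the definition,
\begin{equation}\label{E:dual}
P_\ui^\#\cong P_\ui,\qquad (qP)^\#\cong\pi q^{-1}P^\#,\qquad
(\pi P)^\#\cong\pi P^\#.
\end{equation}
The \emph{bar involution} of $\fr$ is the ring involution that fixes
$\pi$ and the $\te_i$, and sends $q$ to $\pi q^{-1}$.

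\subsection{The isomorphisms $\gamma^\pi$ and $\gamma^\pm$}

The next statement comprises Proposition~6.8 and Theorems~6.10 and~6.14
of \cite{HW}.

\begin{thm}\label{T:main}
\begin{enumerate}
\item[(a)] There is an isomorphism of $\A^\pi$-algebras
$\gamma^\pi:\fA^\pi\to K$ with $\gamma^\pi(\te_i^{(m)})=[P_{i^{(m)}}]$.
It preserves weights, and hence height and parity.
\item[(b)] The map $\gamma^\pi$ preserves the bilinear forms and carries
$r$ to $[\Res]$. Thus $K$ is a twisted bialgebra, and $\gamma^\pi$ is an
isomorphism of twisted bialgebras.
\item[(c)] If \eqref{E:C6} holds, the bar involution descends to
$\fA^\pi$, and $\gamma^\pi$ carries it to the duality $\#$.
\item[(d)] Specializing $\pi$ gives isomorphisms
$\gamma^\pm:\fA^\pm\to K/(\pi\mp1)K$ of graded twisted bialgebras over
$\A$, with the same compatibilities.
\end{enumerate}
\end{thm}

\begin{proof}
By Corollary~\ref{C:basis}, $K$ is free, so it embeds in
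$K_\Q=\Q(q)^\pi\otimes_{\A^\pi}K$. Let $\Gamma:\fr\to K_\Q$ be the
algebra homomorphism with $\Gamma(\te_\ui)=[P_\ui]$. By \eqref{E:div} it
sends $\te_i^{(m)}$ to $[P_{i^{(m)}}]$. By Corollary~\ref{C:basis}, it
therefore maps the $\A^\pi$-subalgebra generated by the divided powers
onto $K$.

By \eqref{E:isom}, $\Gamma$ preserves the forms, where we regard their
values as lying in $\Q((q))^\pi$. Hence $\ker\Gamma\subset\Rad$. Now fix
$i\ne j$ and a value $\pi=\pm1$, and put $N=1-a_{ij}$. In weight
$N\al_i+\al_j$, the source of $\Gamma$ has dimension $N+1$. By
Lemma~\ref{L:count}, the target has dimension at most $N$. So the kernel
in this weight is a nonzero subspace of $\Rad$. By Theorem~\ref{T:GK} it
contains $F_{ij}$. As this holds for both values of $\pi$, we have
$\Rad=\cI\subset\ker\Gamma$. Thus $\Gamma$ induces an isomorphism
$\ff^\pi\to K_\Q$ that maps $\fA^\pi$ onto $K$. This proves (a) and the
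first assertion of (b).

Comparing \eqref{E:r} with \eqref{E:res} shows that
$[\Res]\circ\Gamma=(\Gamma\otimes\Gamma)\circ r$ on each $\te_\uk$, and
hence on $\fr$. So $r$ preserves the integral form and corresponds to
$[\Res]$, which completes (b). Similarly, \eqref{E:dual} gives
$\Gamma(\overline x)=\Gamma(x)^\#$ for all $x\in\fr$, and (c) follows.

Finally, the $\A$-module $K/(\pi\mp1)K$ is free. So it embeds in
$K_\Q/(\pi\mp1)K_\Q$, which is $\ff^\pm$ by (a) and Theorem~\ref{T:GK}.
Its image is the $\A$-subalgebra generated by the divided powers, namely
$\fA^\pm$. This proves (d).
\end{proof}

Write $P_{i^{(a)}ji^{(b)}}$ for the module induced from
$P_{i^{(a)}}\boxtimes P_j\boxtimes P_{i^{(b)}}$. By Krull-Schmidt,
projective modules with the same class are isomorphic. So the identity
$\Gamma(F_{ij})=0$ yields the categorical Serre isomorphism of
\cite[Theorem~5.9]{HW}, though not the explicit maps constructed there.

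\begin{cor}
For $i\ne j$ and $N=1-a_{ij}$, we have
\[
\bigoplus_{k\ \mathrm{even}}\pi^{p(k;i,j)}P_{i^{(N-k)}ji^{(k)}}\cong
\bigoplus_{k\ \mathrm{odd}}\pi^{p(k;i,j)}P_{i^{(N-k)}ji^{(k)}},
\]
where $0\le k\le N$.
\end{cor}

\subsection{Simple modules}

A simple module has \emph{type} $\mathtt M$ if it is still simple without
its $\Z_2$-grading. The last result of \cite{HW} needs neither
Theorem~\ref{T:GK} nor Theorem~\ref{T:main}.

\begin{prop}\label{P:typeM}
All simple $H(\nu)$-modules have type $\mathtt M$.
\end{prop}

\begin{proof}
Combine Proposition~\ref{P:key} with Lemma~\ref{L:tri}(b).
\end{proof}

\end{document}
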